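\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\WW}{{\rm WW}}
\newcommand{\SREL}{\mathbf{SREL}}
\newcommand{\CREL}{\mathbf{CREL}}
\newcommand{\MOR}{\mathbf{MOR}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ci}{C^\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cl}{\operatorname{cl}}
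\newcommand{\op}{{\rm op}}

\title{Functorial Quantization of Canonical Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wehrheim--Woodward category of symplectic manifolds and canonical relations is the intended domain of a quantization functor. We construct such a functor on the whole category. It takes each symplectic manifold to a star product algebra, each canonical relation to a bimodule, and every composition, transversal or not, to a derived tensor product. No polarization, integrality condition, or metaplectic structure is required. We then find all functors of this kind. They correspond to the additive maps from $\R\times\Z$ to $\R[[\nu]]$, whose two arguments are symplectic area and Chern number. Finally, we prove that the Wehrheim--Woodward category built from compact manifolds embeds in the one built from all manifolds, and that a composition in it is determined by its germ along its trajectories. Hence no functor on that category, whatever its target, recovers Floer homology.
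\end{abstract}

\section{Introduction}

A quantization ought to do more than assign a quantum system to each classical one. It should also carry over the constructions of classical mechanics, such as changes of coordinates, products, and reductions, and it should respect the ways in which they are combined. These constructions are described by canonical relations, and Weinstein~\cite{We81} proposed long ago that quantization should be a functor on a category having the canonical relations among its morphisms.

Since the composition of two canonical relations may be singular, even the domain of such a functor was missing until Wehrheim and Woodward~\cite{WW} introduced the category generated by the canonical relations, in which a product is evaluated only when it is transversal and embedded. We denote it by $\WW(\SREL)$, following Li-Bland and Weinstein~\cite{LW}, who showed that it is rigid monoidal and computed its linear analogue. They also explained why operators cannot serve as the quantum morphisms: already in the linear case, a nontransversal composition calls for the value of the delta function at the origin. After an idea of Gabber, they proposed to quantize linear canonical relations by complexes of bimodules over Weyl algebras. This leaves the question which motivates the subject. Can the whole nonlinear category be quantized, and in how many ways?

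The aim of this paper is to answer that question for deformation quantization. Our quantum category $\MOR$ has algebras over\footnote{We use real coefficients throughout. To obtain the usual conventions, complexify and set $\nu=-i\hbar$.} $K=\R[[\nu]]$ as its objects and complexes of bimodules as its morphisms. By a \emph{quantization} we mean a functor from $\WW(\SREL)$ to $\MOR$ which takes each symplectic manifold $X$ to a star product on $\Ci(X)[[\nu]]$, and each canonical relation $f$ to a deformation of the bimodule $\Ci(f)$.

Our main result (Theorems~\ref{thm-existence} and~\ref{thm-classification}) is that \emph{quantizations exist, and their isomorphism classes are in bijection with the homomorphisms of abelian groups}
\[
\chi\colon \R\times\Z\to K .
\]
The quantization $Q_\chi$ is the one for which the characteristic class of each star product $Q_\chi(X)$, with its polar term removed, takes the value $\chi(a,m)$ on every surface in $X$ of area $a$ and Chern number $m$. It is a symmetric monoidal functor. There is thus no anomaly which would prevent all canonical relations from being quantized compatibly. At the same time, functoriality removes nearly all of the usual freedom. A single star product depends on an arbitrary series of two-dimensional cohomology classes, and a single bimodule on an arbitrary series of one-dimensional classes. In a functor, the algebras obey one universal formula, and they determine the bimodules. If $\chi$ is continuous, all that remains is a change of Planck's constant and a multiple of the first Chern class.

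The basic idea is to convert the problem into one about differential forms. A star product, with an auxiliary choice, has a closed two-form $B$ as its ``curvature''. We show that the bimodules quantizing $f\subset X\times\overline Y$ are parametrized by the primitives of $B_X-B_Y$ on $f$, modulo exact forms, and that the tensor product of bimodules is given by addition of primitives. The resulting problem is then solved by symplectic geometry. The main point there is that, after stabilization, a surface of zero area and zero Maslov index lies in a Lagrangian submanifold.

The functor has values on nontransversal compositions as well. A pair of Lagrangian submanifolds described by a generating function goes to a twisted de Rham complex. In the linear case, the index attached in~\cite{LW} to a canonical relation becomes a homological degree, as anticipated there.

One may ask whether some other target would allow a quantization which is not merely perturbative. Besides categories of modules, the candidates listed in~\cite{We11} include Hilbert spaces and Fukaya categories. A short argument shows that monoidal functors to Hilbert spaces are trivial. For Fukaya categories, one should first restrict to compact symplectic manifolds, where it is no longer possible to localize by passing to open subsets. Our last result (Theorem~\ref{thm-compact} and Corollary~\ref{cor-local}) is that this restriction gains nothing: \emph{two sequences of canonical relations between compact manifolds which are equivalent through arbitrary manifolds are already equivalent through compact ones, and their class depends only on their germ along the space of trajectories}. For instance, any two transversal pairs of compact Lagrangian submanifolds with the same number of intersection points define the same morphism. Some restriction or extra structure, such as the monotonicity in~\cite{WW} or the bounding cochains in~\cite{Fu}, is therefore unavoidable in Floer theory.

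We turn now to earlier work. Guillemin and Sternberg~\cite{GS} quantized linear canonical relations, with functoriality for transversal pairs. Functorial quantizations have been studied for special classes of objects and morphisms, notably by Landsman~\cite{La} for Poisson manifolds coming from Lie groupoids, and by Cattaneo, Dherin, and Weinstein~\cite{CDW} for germs of cotangent bundles. Star products on individual symplectic manifolds were constructed in~\cite{DL,Fe}; we use their classification in the form given by Deligne~\cite{De} and by Gutt and Rawnsley~\cite{GR}.

The theory of modules along a \emph{single} Lagrangian submanifold is also well developed. We refer to Nest and Tsygan~\cite{NT} and Bordemann~\cite{Bo} for the smooth case, to Bursztyn and Waldmann~\cite{BW} for the diagonal, and to Baranovsky, Ginzburg, Kaledin, and Pecharich~\cite{BGKP} for an existence criterion and classification in algebraic geometry. Theorem~\ref{thm-modules} below is a version of those results, in a form adapted to composition.

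Closest to our existence theorem is the holomorphic theory. There, D'Agnolo and Schapira~\cite{DS} attach a module over a canonical algebroid to a complex Lagrangian submanifold with a square root of its canonical bundle, Kashiwara and Schapira~\cite{KS} develop the convolution of kernels, and Gunningham and Safronov~\cite{GuS} compute the derived tensor product of two such modules. From this theory, and from~\cite{DK}, we take the idea of rigidifying a module by a derivative with respect to $\nu$. In lowest order we use the transport equation for half-densities of Duistermaat and H\"ormander~\cite{DH}. To our knowledge, the functor on the entire smooth symplectic category, the classification of all such functors, and the theorem on compact manifolds are new.

\section{The classical and quantum categories}

Our manifolds are Hausdorff and second countable, but not necessarily connected. A submanifold is called closed when it is a closed subset. We write $\overline Y$ for $Y$ with its symplectic form reversed and $\xi_a=\{a,\cdot\}$ for the Hamiltonian vector field of $a$. Darboux coordinates satisfy $\{p_i,q_j\}=\delta_{ij}$. Pullbacks of forms along evident maps are left out of the notation.

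A \emph{canonical relation}\footnote{As in~\cite{LW}, arrows in our categories point from right to left.} $X\stackrel{f}{\leftarrow}Y$ is a closed Lagrangian submanifold of $X\times\overline Y$. Its transpose is denoted by $f^t$. A pair $X\stackrel{f}{\leftarrow}Y\stackrel{g}{\leftarrow}Z$ is \emph{congenial} if $f\times g$ is transversal to $X\times\Delta_Y\times\overline Z$ and the intersection $f\times_Yg$ projects to $X\times\overline Z$ by an embedding with closed image. That image is a canonical relation $fg$, which we identify with $f\times_Yg$.

The morphisms of $\WW(\SREL)$ are the classes $[f_1,\dots,f_n]$ of composable sequences, or \emph{paths}, of canonical relations, where a congenial pair of adjacent entries may be replaced by its composition. A functor on $\WW(\SREL)$ is therefore the same thing as a rule, defined on canonical relations, which respects identities and congenial compositions. By~\cite[Section~4]{LW}, the Cartesian product makes this category rigid symmetric monoidal, with a point $\one$ as unit. In particular, a morphism $X\leftarrow Y$ is determined by its graph $X\times\overline Y\leftarrow\one$. If $\gamma_f$ is the graph of a canonical relation $f$ and $\epsilon_Y$ is the diagonal, regarded as a morphism $\one\leftarrow\overline Y\times Y$, then
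\begin{equation}\label{eq-factor}
f=(1_X\times\epsilon_Y)(\gamma_f\times1_Y),
\end{equation}
and this composition is congenial~\cite{We11}.

The following observation explains why the quantum objects will not be vector spaces.

\begin{Proposition}
A monoidal functor $F$ from $\WW(\SREL)$ to vector spaces, or to Hilbert spaces and bounded operators, takes the same value on any two morphisms with the same source and target.
\end{Proposition}

\begin{proof}
Each $F(X)$ has a dual, so it is finite dimensional. The empty relation $o$ from $\one$ to $\one$ is idempotent, so $F(o)$ is $0$ or $1$. The points $i$ of the zero-dimensional manifold $\Z$ are morphisms $\Z\leftarrow\one$ with $i^ti=1$ and $i^tj=o$ for $i\ne j$. If $F(o)$ were $0$, the vectors $F(i)$ would be independent. Hence $F(o)=1$ and $F([f])=F([f]\times o)$. But $[f]\times o$ is the empty relation.
\end{proof}

By a \emph{$K$-space} we mean a $K$-module $V[[\nu]]$ with the product topology, where $V$ is a real nuclear Fr\'echet space. Maps of $K$-spaces are continuous and $K$-linear, and we set $V[[\nu]]\otimes W[[\nu]]=(V\widehat\otimes W)[[\nu]]$. We recall that $\Ci(X)\widehat\otimes\Ci(Y)=\Ci(X\times Y)$, and that the completed tensor product with a nuclear Fr\'echet space preserves exact complexes of Fr\'echet spaces~\cite{Ta,Tr}. A complex of $K$-spaces is exact if and only if it is exact modulo $\nu$, by the long exact sequence in one direction and successive approximation in the other. Thus $\otimes$ preserves exact complexes of $K$-spaces.

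\begin{Definition}
The objects of the category $\MOR$ are the unital algebras in $K$-spaces. A morphism $A\leftarrow A'$ is a bounded below chain complex of $K$-spaces which are modules over $A\otimes A'^{\,\op}$, taken up to the equivalence generated by quasi-isomorphisms. The composition of $A\stackrel{M}{\leftarrow}A'\stackrel{N}{\leftarrow}A''$ is the total complex $M\boxtimes N$ of the bar construction
\[
\cdots\longrightarrow M\otimes A'\otimes A'\otimes N\longrightarrow M\otimes A'\otimes N\longrightarrow M\otimes N .
\]
\end{Definition}

Filtering by the number of factors $A'$ shows that $\boxtimes$ preserves quasi-isomorphisms. It is associative, and the bimodule $A$ is an identity because the augmented bar complex is contractible. The Eilenberg--Zilber shuffle map shows that $\otimes$ is a bifunctor, so $\MOR$ is a symmetric monoidal category.

\section{Star products and simple modules}

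A \emph{formal differential operator} is a power series in $\nu$ whose coefficients are differential operators, locally of finite order.

\begin{Definition}
A \emph{star product} on $X$ is an associative $K$-bilinear product $a\star b=\sum\nu^rC_r(a,b)$ on $A=\Ci(X)[[\nu]]$, with unit $1$, for which the $C_r$ are bidifferential operators, $C_0(a,b)=ab$, and $C_1(a,b)-C_1(b,a)=\{a,b\}$. An \emph{equivalence} of star products is an isomorphism given by a formal differential operator equal to the identity modulo $\nu$.
\end{Definition}

We write $\cA$ for the corresponding sheaf of algebras. We will use the following standard facts, for which we refer to~\cite{GR}.
\begin{enumerate}\itemsep=0pt
\item Every star product is equivalent to a \emph{normalized} one, i.e.~one with $C_1=\frac12\{\,,\}$. For a normalized product, $C_2(a,b)-C_2(b,a)=\Omega(\xi_a,\xi_b)$ for a closed two-form $\Omega$.
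\item On a box in Darboux coordinates, every star product is equivalent to the Moyal product. There, the center is $K$, and every derivation which is a formal differential operator has the form $\nu^{-1}\ad a$.
\end{enumerate}

An \emph{Euler derivation} over an open subset of $X$ is an $\R$-linear derivation of $\cA$ of the form $D=\nu^2\partial_\nu+\nu P$, where $P$ is a formal differential operator. The Moyal product has the Euler derivation
\begin{equation}\label{eq-euler}
\nu^2\partial_\nu+\nu\sum p_i\,\partial/\partial p_i .
\end{equation}
So Euler derivations exist locally, and any two of them differ locally by $\ad a$, where $a$ is unique up to a constant. On series of functions or forms, we define
\[
I\Big(\sum_{k\ge0}\nu^kx_k\Big)=\sum_{k\ge2}\frac{\nu^{k-1}}{k-1}\,x_k,\qquad\text{so that}\qquad I(\nu^2\partial_\nu x)=x-x_0 .
\]
From now on, differential forms other than symplectic forms are allowed to be series in $\nu$.

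\begin{Definition}
A \emph{potential} is a rule $\beta$, compatible with restriction, which assigns a one-form $\beta(D)$ to each local Euler derivation in such a way that $\beta(D+\ad a)=\beta(D)+da$. A normalized star product with a potential is called \emph{calibrated}. Its \emph{curvature} is the closed two-form
\[
B=\Omega-I\big(d\beta(D)\big),
\]
which does not depend on $D$ and is therefore globally defined.
\end{Definition}

Potentials exist locally, and they may be patched together by a partition of unity. The form $d\beta(D)$ is a de Rham representative of Deligne's derivation-related class. Hence, up to a nonzero constant factor in each power of $\nu$, the class $\cl(A)=[B]$ is Deligne's characteristic class with its polar term removed. The classification of star products thus takes the following form.

\begin{Theorem}[\cite{De,GR}]\label{thm-deligne}
The map $A\mapsto\cl(A)$ is a well-defined bijection from the equivalence classes of star products on $X$ to $H^2(X;\R)[[\nu]]={\rm Hom}(H_2(X;\Z),K)$.
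\end{Theorem}

If $A$ is calibrated, we calibrate the star product $A^\op$ on $\overline X$ by $-\beta$; its curvature is $-B$. If $A'$ is calibrated too, then Euler derivations $D$ and $D'$ give the Euler derivation $D\boxplus D'=\nu^2\partial_\nu+\nu P+\nu P'$ of $A\otimes A'$, and there is a unique potential whose value on it is $\beta(D)+\beta'(D')$. Since $C_1\otimes C_1'$ is symmetric, the curvature of $A\otimes A'$ is $B+B'$.

\begin{Definition}
Let $A$ be a star product on $X$ and $L\subset X$ a closed Lagrangian submanifold. An $A$-module $M$ is \emph{simple along $L$} if it is $\nu$-adically complete and separated, has no $\nu$-torsion, and $M/\nu M$ is isomorphic to $\Ci(L)$ as a $\Ci(X)$-module. A \emph{simple bimodule} along $X\stackrel{f}{\leftarrow}Y$ is a module over $A_X\otimes A_Y^\op$ which is simple along $f$.
\end{Definition}

No continuity or locality is assumed here, since both are automatic.

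\begin{Lemma}\label{lemma-simple}
Let $M$ be simple along $L$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $M$ may be identified with $\Ci(L)[[\nu]]$ in such a way that $A$ acts by bidifferential operators. In particular, $M$ is a $K$-space and is the module of sections of a sheaf $\cM$ of $\cA$-modules on $L$. Homomorphisms between modules simple along $L$ are formal differential operators.
\item[$(2)$] On a small Darboux box in which $L=\{p=0\}$ and $\cA$ is identified with the Moyal algebra, $\cM$ is isomorphic to $\cA/\sum\cA\star p_i$, and its endomorphisms are the elements of $K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $u\in M$ generating $M/\nu M$. Let $E\colon\Ci(L)\to\Ci(X)$ be pullback by a tubular retraction, followed by multiplication by a cutoff function equal to $1$ near $L$. Then $\phi\mapsto(E\phi)u$ is a bijection from $\Ci(L)[[\nu]]$ to $M$, which we use as an identification.

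If $c\in A$ vanishes near $L$, then $cM=0$. Indeed, $c=c\star b$ for some function $b$ vanishing on $L$, and $bM\subset\nu M$, so $cM\subset\nu^kM$ for every $k$. Next, suppose that $a$ vanishes on an open set $U$, and write $au=\sum\nu^k\psi_k$. If $\psi_0,\dots,\psi_{k-1}$ vanish on $U\cap L$ and $b$ has compact support in $U$, then $b\star E\psi_j$ vanishes near $L$ for $j<k$. Hence $0=(b\star a)u\equiv\nu^kb\psi_k$ modulo $\nu^{k+1}$. By induction, $au$ vanishes on $U\cap L$. It follows that the germ of $a\phi=(a\star E\phi)u$ at a point of $L$ depends only on the germs of $a$ and $\phi$. This gives the sheaf $\cM$.

On a box as in (2), the functions of $q$ form a commutative subalgebra of the Moyal algebra, over which $\cM$ is free on $u$. Write $p_iu=\nu\alpha_i(q)u$. Since the $p_i$ commute, $\sum\alpha_i\,dq_i$ is closed, and so equals $dS$ for some $S$. The generator $v=e^{-S}u$ is then annihilated by every $p_i$. The operator $N=\exp(\frac\nu2\sum\partial_{q_i}\partial_{p_i})$ satisfies $N(a\star p_i)=p_iNa$, so $a-(Na)|_{p=0}$ belongs to $\sum\cA\star p_i$. This proves the isomorphism in (2), together with the formula
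\[
a(\phi v)=N(a\star\phi)|_{p=0}\,v .
\]
The action is thus bidifferential in the trivialization given by $v$. The trivialization given by $E$ and $u$ differs from it by a formal differential operator whose leading term is a nowhere vanishing function, and the inverse of such an operator is of the same kind. So the action is bidifferential in that trivialization too. A homomorphism has the form $(E\phi)u\mapsto(E\phi)u'$, which completes the proof of~(1). Finally, an endomorphism over the box takes $v$ to an element $\phi v$ annihilated by the $p_i$, and then $\phi$ is constant.
\end{proof}

\section{Gauges and one-forms}

Let $A$ be calibrated and let $\cM$ be simple along $L$. We will attach to $\cM$ a one-form on $L$ which determines it. Since the constructions are local, they apply over any open subset of $L$.

An \emph{Euler pair} $(D,\tilde D)$ consists of a local Euler derivation and an $\R$-linear endomorphism $\tilde D$ of $\cM$ with $\tilde D(am)=D(a)m+a\tilde Dm$. The derivation~\eqref{eq-euler} preserves $\sum\cA\star p_i$, so Euler pairs exist locally. Two choices of $\tilde D$ for the same $D$ differ by an element of $K$, by Lemma~\ref{lemma-simple}. Hence the Euler pairs near a point of $L$ are exactly the pairs
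\[
(D+\ad a,\ \tilde D+a),
\]
with $a$ a uniquely determined germ of a section of $\cA$. In particular, $\tilde D-\nu^2\partial_\nu$ is always a formal differential operator.

\begin{Definition}
A \emph{gauge} of $\cM$ is a pair $(\ell,\sigma)$. Here, $\ell$ is an isomorphism of $\Ci_L$-modules from $\cM/\nu\cM$ to the half-densities on $L$, and $\sigma$ is a rule, compatible with restriction, which assigns to each Euler pair a section of $\nu\Ci_L[[\nu]]$, in such a way that
\[
\sigma(D+\ad a,\tilde D+a)=\sigma(D,\tilde D)+I(a|_L).
\]
\end{Definition}

Global gauges exist, by a partition of unity. Any two gauges are related by a unique transformation
\begin{equation}\label{eq-gauge}
(\ell,\sigma)\longmapsto(\pm e^{-\phi_0}\ell,\ \sigma+\phi-\phi_0),\qquad\phi=\sum\nu^k\phi_k\in\Ci(L)[[\nu]],
\end{equation}
where the sign is locally constant.

If a function $h$ vanishes on $L$, then $\xi_h$ is tangent to $L$, and $\nu^{-1}h$ induces an operator $\nabla_h$ on $\cM/\nu\cM$. We transfer it to half-densities by $\ell$. From $a\star h=ah+\frac\nu2\{a,h\}+\cdots$, we get
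\[
\nabla_h(a\mu)=a\nabla_h\mu+(\xi_ha)\mu,\qquad\nabla_{ah}\,\mu=a\nabla_h\mu+\tfrac12(\xi_ha)\mu .
\]
The Lie derivative $\Lie_{\xi_h}$ on half-densities obeys the same two rules. The difference is therefore multiplication by a function which depends $\Ci(X)$-linearly on $h$, and hence only on $\xi_h|_L$. So there is a one-form $\theta^0$ on $L$ with
\begin{equation}\label{eq-transport}
\nabla_h=\Lie_{\xi_h}+\theta^0(\xi_h).
\end{equation}
We define the \emph{one-form of the gauge} to be
\begin{equation}\label{eq-theta}
\theta=\theta^0+d\sigma(D,\tilde D)-I\big(\beta(D)|_L\big).
\end{equation}
It does not depend on the Euler pair, since a change of pair adds $I(da|_L)$ to the second term and subtracts it in the third.

\begin{Lemma}\label{lemma-gauge}
The one-form of a gauge satisfies $d\theta=B|_L$. The transformation~\eqref{eq-gauge} adds $d\phi$ to $\theta$. If $\phi\in K$, then transport of gauges by the automorphism $\pm e^\phi$ of $\cM$ is the transformation~\eqref{eq-gauge}.
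\end{Lemma}

\begin{proof}
If $h$ and $h'$ vanish on $L$, their star commutator is $\nu\{h,h'\}+\nu^2\Omega(\xi_h,\xi_{h'})+\cdots$. Thus $[\nabla_h,\nabla_{h'}]=\nabla_{\{h,h'\}}+\Omega(\xi_h,\xi_{h'})$, which says that $d\theta^0=\Omega|_L$. The first assertion follows. Replacing $\ell$ by $\pm e^{-\phi_0}\ell$ replaces $\nabla_h$ by $e^{-\phi_0}\nabla_he^{\phi_0}$ and so adds $d\phi_0$ to $\theta^0$. This gives the second assertion. For the third, the transported gauge has first component $\pm e^{-\phi_0}\ell$, and its second component takes $(D,\tilde D)$ to
\[
\sigma(D,e^{-\phi}\tilde De^\phi)=\sigma(D,\tilde D+\nu^2\partial_\nu\phi)=\sigma(D,\tilde D)+\phi-\phi_0.\qedhere
\]
\end{proof}

We write $\theta(M)$ for the one-form of a global gauge, taken modulo exact forms. By the lemma, it is independent of the gauge.

\begin{Theorem}\label{thm-modules}
The map $M\mapsto\theta(M)$ is a bijection from the isomorphism classes of modules simple along $L$ to the primitives of $B|_L$, modulo exact forms.
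\end{Theorem}

\begin{proof}
Fix a primitive $\theta$ of $B|_L$. Near any point of $L$ there is a simple module with a gauge whose one-form is $\theta$: take the model in Lemma~\ref{lemma-simple} with any gauge, and correct the gauge by~\eqref{eq-gauge}, using the Poincar\'e lemma. Any two such gauged modules are locally isomorphic in exactly one way. In fact, the modules are locally isomorphic, the gauges then differ by a transformation~\eqref{eq-gauge} with $d\phi=0$, and exactly one automorphism removes this difference.

The local modules therefore glue to a sheaf $\cM$ with a global gauge. Since $\cM$ admits partitions of unity, its module of sections reduces modulo $\nu$ to the half-densities on $L$, and so is simple. This proves surjectivity. If $\theta(M)=\theta(M')$, we may choose global gauges with the same one-form, and the unique local isomorphisms glue.
\end{proof}

If $M$ and $M'$ are simple along $L$ and $L'$, then $M\otimes M'$ is simple along $L\times L'$. Gauges of the factors give it the gauge whose first component is $\ell\otimes\ell'$ and whose second component takes $(D\boxplus D',\tilde D\boxplus\tilde D')$ to $\sigma(D,\tilde D)+\sigma'(D',\tilde D')$. Testing~\eqref{eq-transport} on functions pulled back from either factor, we find
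\begin{equation}\label{eq-product}
\theta(M\otimes M')=\theta(M)+\theta(M').
\end{equation}

\section{Composition of simple bimodules}

In this section, $A_X$, $A_Y$, and $A_Z$ are calibrated star products, $X\stackrel{f}{\leftarrow}Y\stackrel{g}{\leftarrow}Z$ is a congenial pair, and $M$ and $N$ are simple bimodules along $f$ and $g$.

\begin{Proposition}\label{prop-tor}
The bimodule $H=H_0(M\boxtimes N)$ is simple along $fg$, and the projection from $M\boxtimes N$ to $H$ is a continuous quasi-isomorphism.
\end{Proposition}

\begin{proof}
Modulo $\nu$, the complex $M\boxtimes N$ has the terms $\Ci(f\times Y^n\times g)$. We claim that it is a resolution of $\Ci(f\times_Yg)$. Since its differential is linear over $\Ci(f\times g)$, a partition of unity reduces the claim to the part $U$ of $f\times g$ lying over an open set $V_1\times V_2\subset Y\times Y$. We may take $V_1$ and $V_2$ to be either disjoint, or equal to the same coordinate ball.

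Consider the bar complex with terms $\Ci(V_1\times Y^n\times V_2)$, augmented by restriction to $\Ci(V_1\cap V_2)$. Choose $\rho\in\Ci(V_1\times Y)$ which equals $1$ on the diagonal and has support in $V_1\times V_1$. The operator taking $F$ to $\rho(y_0,y_1)F(y_1,\dots,y_{n+2})$ is a continuous contraction of the augmented complex. The terms of the bar complex are topologically free over $\Ci(V_1\times V_2)$. When $V_1=V_2$, the Koszul complex of the differences of coordinates is a second resolution with these two properties; when $V_1$ and $V_2$ are disjoint, the zero complex is one. By the usual comparison argument, the two resolutions are homotopy equivalent through continuous $\Ci(V_1\times V_2)$-linear maps. Such maps between topologically free modules may be pulled back along $U\to V_1\times V_2$. This map is transversal to the diagonal, so the pulled back Koszul complex resolves the functions on the preimage of the diagonal. This proves the claim.

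Successive approximation now shows that $M\boxtimes N$ has no homology in positive degrees. The long exact sequence shows that $H$ has no $\nu$-torsion and that $H/\nu H=\Ci(fg)$. Being a quotient of a complete module, $H$ is complete. It is also separated. Indeed, if the class of $x$ is divisible by all powers of $\nu$, then $x=\partial b_0+\nu x_1$, where $x_1$ has the same property because $H$ has no torsion; iterating, we get $x=\partial\sum\nu^kb_k$. Thus $H$ is simple.

Finally, let $u\in M\otimes N$ project to a generator of $H$. The map $(a,b)\mapsto au+\partial b$ onto $M\otimes N$ is a continuous surjection of Fr\'echet spaces, hence open. Its composition with the projection to $H$ is continuous by Lemma~\ref{lemma-simple}, so the projection is continuous.
\end{proof}

The next result says that composition has no anomaly.

\begin{Theorem}\label{thm-additive}
On $fg=f\times_Yg$, we have $\theta(H)=\theta(M)+\theta(N)$.
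\end{Theorem}

\begin{proof}
Choose gauges $(\ell_M,\sigma_M)$ and $(\ell_N,\sigma_N)$. We will construct a gauge $(\ell,\sigma)$ of $H$ whose one-form is the sum of theirs.

We begin with $\ell$. Let $w_i$ be the difference between the values of the $i$-th Darboux coordinate of $Y$ on the two middle factors of $X\times\overline Y\times Y\times\overline Z$. These locally defined functions Poisson commute with each other and with the functions on $X\times\overline Z$, and they cut out $f\times_Yg$ transversally in $f\times g$. The half-density $|dw|^{1/2}$ on the normal bundle is independent of the coordinates, since it comes from the Liouville volume of $Y$. For $m\in M\otimes N$ with class $[m]\in H$, we set
\[
\ell[m]=(\ell_M\otimes\ell_N)(m)\big|_{w=0}\Big/|dw|^{1/2}.
\]

We compute $\theta^0$ near a point of $fg$, after extending the coordinates to global functions on $Y$. Let $h$ be a function on $X\times\overline Z$ which vanishes on $fg$ and has small support near that point. Then there are functions $b_i$ such that $F=h+\sum w_ib_i$ vanishes on $f\times g$ near the corresponding point of $f\times_Yg$, and it suffices to consider elements $m$ supported where this holds. We have $w_i\star b_i=w_ib_i+\frac\nu2\{w_i,b_i\}+\cdots$, and $w_i(M\otimes N)$ consists of boundaries in the bar complex. Therefore
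\[
\nu^{-1}h[m]\equiv\Big[\nu^{-1}Fm+\tfrac12\sum\{w_i,b_i\}\,m\Big]\pmod\nu .
\]
On the other hand, $\xi_Fw_j=\sum_iw_i\{b_i,w_j\}$. So $\xi_F$ is tangent to $\{w=0\}$, where it projects to $\xi_h$, and where
\[
\Lie_{\xi_F}|dw|^{1/2}=-\tfrac12\sum\{w_i,b_i\}\,|dw|^{1/2}.
\]
When~\eqref{eq-transport} for $M\otimes N$ is substituted in the previous congruence, the two sums cancel. We obtain $\nabla_h=\Lie_{\xi_h}+(\theta_M^0+\theta_N^0)(\xi_F)$. Hence $\theta_H^0=\theta_M^0+\theta_N^0$.

We turn to $\sigma$. Given $(x,y,z)\in f\times_Yg$, choose small neighborhoods $U_X$, $U_Y$, $U_Z$ such that every point of $f\times_Yg$ over $U_X\times U_Z$ has its middle component in $U_Y$. Restricting $M$ and $N$ to these neighborhoods gives a congenial pair, and so a simple bimodule $H'$. The restriction map from $H$ to $H'$ takes a generator to a generator. It therefore identifies the sheaf of $H'$ with the restriction of the sheaf of $H$.

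If the neighborhoods are small enough, there are Euler pairs $(D_X\boxplus D_Y,\tilde D_M)$ and $(D_Y\boxplus D_Z,\tilde D_N)$ over them, with the same $D_Y$. By the Leibniz rule, $\tilde D_M\boxplus\tilde D_N$ preserves the boundaries in the bar complex, so it induces an Euler pair $(D_X\boxplus D_Z,\tilde D_H)$. We put
\[
\sigma(D_X\boxplus D_Z,\tilde D_H)=\sigma_M(D_X\boxplus D_Y,\tilde D_M)+\sigma_N(D_Y\boxplus D_Z,\tilde D_N).
\]
Any other choices change $\tilde D_M$ by $m\mapsto am-mb$ and $\tilde D_N$ by $n\mapsto bn-nc$, where $a$, $b$, $c$ are local sections of $\cA_X$, $\cA_Y$, $\cA_Z$. (Constants may be absorbed in $a$ and $c$.) Then $\tilde D_H$ changes by the action of $a-c$, and the right hand side changes by $I(a-b)+I(b-c)=I(a-c)$. So the formula extends uniquely to a global rule $\sigma$ of the required kind. When the expressions~\eqref{eq-theta} for $M$ and $N$ are added, the terms $\beta(D_Y)$ cancel, and what is left is the expression for $H$.
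\end{proof}

In particular, the identity bimodule $A_X$ has $\theta(A_X)=2\theta(A_X)$, so that $\theta(A_X)=0$.

\section{The quantization functors}

\begin{Definition}
A \emph{quantization} is a functor $Q$ from $\WW(\SREL)$ to $\MOR$ for which each $Q(X)$ is a star product on $X$ and, for each canonical relation $f$, the morphism $Q(f)$ is represented by a simple bimodule along $f$. An \emph{isomorphism} of quantizations is a natural isomorphism whose components are simple bimodules along the diagonals.
\end{Definition}

Here is the corresponding notion for differential forms.

\begin{Definition}
A \emph{system} assigns a closed two-form $B_X$ to each symplectic manifold, and to each canonical relation $X\stackrel{f}{\leftarrow}Y$ a one-form $\theta_f$ on $f$, modulo exact forms, in such a way that
\[
d\theta_f=B_X-B_Y,\qquad\theta_{fg}=\theta_f+\theta_g\quad\text{for congenial pairs }(f,g).
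\]
A system is \emph{trivial} if there are one-forms $\eta_X$ with $B_X=d\eta_X$ and $\theta_f=\eta_X-\eta_Y$.
\end{Definition}

\begin{Proposition}\label{prop-systems}
The isomorphism classes of quantizations correspond bijectively to the systems modulo trivial ones. Under this correspondence, $\cl(Q(X))=[B_X]$.
\end{Proposition}

\begin{proof}
An equivalence of star products defines an invertible simple bimodule along the diagonal. So we may assume that the star products of a quantization are normalized, and we may choose potentials for them. Their curvatures and the forms $\theta(Q(f))$ constitute a system, by Theorem~\ref{thm-additive}.

Let $Q$ and $Q'$ be two quantizations calibrated in this way. By Theorem~\ref{thm-modules}, the simple bimodules $Q(X)\leftarrow Q'(X)$ along the diagonal correspond to the primitives $\eta_X$ of $B_X-B_X'$. By Theorem~\ref{thm-additive}, each is invertible, with inverse given by $-\eta_X$, and a family of them is natural exactly when $\theta_f+\eta_Y=\eta_X+\theta_f'$ for all $f$. So $Q$ and $Q'$ are isomorphic if and only if their systems differ by a trivial one.

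Given a system, choose calibrated star products with classes $[B_X]$, using Theorem~\ref{thm-deligne}. After adding a trivial system, we may assume that the $B_X$ are their curvatures. Let $Q(f)$ be the simple bimodule with one-form $\theta_f$. This rule respects congenial compositions, by Proposition~\ref{prop-tor} and Theorem~\ref{thm-additive}. It respects identities because additivity forces $\theta_{1_X}=0$. Hence it is a functor.
\end{proof}

\begin{Theorem}\label{thm-existence}
For every homomorphism of abelian groups $\chi\colon\R\times\Z\to K$, there is a quantization $Q_\chi$ which is a symmetric monoidal functor and for which
\begin{equation}\label{eq-class}
\cl(Q_\chi(X))(\Sigma)=\chi\big(\omega(\Sigma),c_1(\Sigma)\big)
\end{equation}
for all symplectic manifolds $(X,\omega)$ and all $\Sigma\in H_2(X;\Z)$.
\end{Theorem}

\begin{proof}
By a \emph{decoration} of $X$ we mean a calibrated star product, a compatible almost complex structure, a unitary connection on $TX$ with first Chern form $\rho_X$, and a $K$-valued smooth singular one-cochain $t_X$, such that
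\[
\int_\tau B_X=\chi\Big(\int_\tau\omega,\,0\Big)+\chi(0,1)\int_\tau\rho_X+t_X(\partial\tau)
\]
for every smooth two-simplex $\tau$. The first two terms on the right define a cocycle, so decorations exist by Theorem~\ref{thm-deligne} and de Rham's theorem. A product of decorated manifolds is decorated, with $t_{X\times X'}=t_X+t_{X'}$.

Let $f$ be a canonical relation between decorated manifolds $X$ and $Y$. Its tangent planes determine a unit section over $f$ of the line bundle $(\det TX)^2\otimes(\det TY)^{-2}$. A universal multiple $m_f$ of the connection form of this section satisfies $dm_f=\rho_X-\rho_Y$.

For a congenial pair, the closed form $m_f+m_g-m_{fg}$ is exact. To see this, trivialize $TX$, $TY$, and $TZ$ along a loop in $f\times_Yg$. The contributions of the connections to the period cancel. What remains is proportional to the difference between the Maslov index of a loop of Lagrangian subspaces and that of its reduction by a fixed coisotropic subspace transversal to them. This difference is zero: if the coisotropic subspace is $\{p=0\}$ in $V\times T^*\R^k$, the rescaling $(q,p)\mapsto(sq,p/s)$, $s\to0$, deforms each subspace to the product of its reduction with $\{q=0\}$.

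A simplex in $f$ has the same area in $X$ as in $Y$. Hence, as a cochain on $f$, the form $B_X-B_Y-\chi(0,1)\,dm_f$ is the coboundary of $t_X-t_Y$. By de Rham's theorem, there is a primitive $\theta_f$ of $B_X-B_Y$, unique modulo exact forms, whose integral over each smooth one-cycle $\lambda$ in $f$ is
\[
\int_\lambda\theta_f=\chi(0,1)\int_\lambda m_f+t_X(\lambda)-t_Y(\lambda).
\]
These periods are additive under congenial compositions and under Cartesian products.

As in Proposition~\ref{prop-systems}, we obtain a functor to $\MOR$ from the category whose objects are decorated manifolds and whose morphisms are those of $\WW(\SREL)$. It takes Cartesian products to tensor products, by~\eqref{eq-product}. The associativity, unit, and symmetry constraints are graphs of isomorphisms of decorated manifolds. Like the identities, they have $\theta=0$, so they go to the bimodules defined by the corresponding isomorphisms of algebras. The functor is therefore symmetric monoidal. Forgetting decorations is an equivalence of symmetric monoidal categories, and composition with an inverse equivalence gives $Q_\chi$.
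\end{proof}

\begin{Remark}
For $\chi=0$, the almost complex structures play no role. The resulting functor $Q_0$ corresponds to the system $B=0$, $\theta=0$. Every structure on symplectic manifolds which can be expressed by products and commutative diagrams of canonical relations is carried by $Q_0$ to the same kind of structure in $\MOR$.
\end{Remark}

\section{Classification of quantizations}

We now show that there are no other quantizations. In this section, Lagrangian submanifolds are embedded, but they are not assumed closed unless we say so. Each of them is closed in some open subset of the ambient manifold.

\begin{Lemma}\label{lemma-filling}
Let $S$ be a compact connected oriented surface, and let $s\colon S\to X$ be a smooth map taking each boundary circle $\partial_iS$, if there are any, into a Lagrangian submanifold $L_i$. Suppose that the area and the Maslov index\footnote{When $S$ has no boundary, the Maslov index is twice the Chern number.} of $s$ are zero. Then, for some $N$, there are a Lagrangian submanifold $L'\subset X\times T^*\R^N$ and a map $s'\colon S\to L'$ such that the projection of $s'$ to $X$ is homotopic to $s$ relative to the boundary, and $L'$ coincides with $L_i\times\R^N$ near $s'(\partial_iS)$.
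\end{Lemma}

\begin{proof}
We may assume that $s$ takes a collar of $\partial_iS$ into $L_i$. Since the area is zero, $s^*\omega=d\alpha$ for a form $\alpha$ which vanishes near $\partial S$. Choose an embedding $q\colon S\to\R^N$, with $N\ge3$, and write $\alpha=\sum p_j\,dq_j$, where the functions $p_j$ vanish near $\partial S$. With the appropriate sign, $s'=(s,q,\pm p)$ is an isotropic embedding. We identify $S$ with its image.

Along $S$, the ambient tangent bundle is the sum of $TS\otimes\C$ and the symplectic normal bundle $E$. Near $\partial_iS$, the tangent bundle of $L_i\times\R^N$ is $TS\oplus F$, where $F$ is a Lagrangian subbundle of $E$. The pair $(TS\otimes\C,TS)$ has Maslov index zero, so the same is true of $(E,F)$. This index is the only obstruction to extending $F$ over $S$, and we choose an extension.

Now choose a submanifold $L''$ containing $S$, tangent to $TS\oplus F$ along $S$, and equal to $L_i\times\R^N$ near $\partial_iS$. The restriction to $L''$ of the ambient symplectic form $\omega'$ vanishes at the points of $S$ and near $\partial S$. By the relative Poincar\'e lemma, it has near $S$ a primitive $\kappa$ which vanishes at the points of $S$ and near $\partial S$. Let $r$ be a tubular retraction onto $L''$. The forms $\omega'-t\,d(r^*\kappa)$, $0\le t\le1$, are symplectic near $S$, and $L''$ is Lagrangian for the last one. Moser's isotopy fixes $S$ and a neighborhood of $\partial S$, and its inverse carries a neighborhood of $S$ in $L''$ to the required $L'$.
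\end{proof}

We call a canonical relation $R\stackrel{h}{\leftarrow}Y$ \emph{elementary} if it is the graph of a symplectic open embedding of $Y$ into $R$, or if it has the form $\Lambda\times1_Y$ or $1_Y\times\Lambda$, where $\Lambda$ is a closed Lagrangian submanifold of a second factor of $R$.

\begin{Proposition}\label{prop-classes}
For every system, there is a unique homomorphism $\chi\colon\R\times\Z\to K$ such that $B_X(\Sigma)=\chi(\omega(\Sigma),c_1(\Sigma))$ for all $X$ and all $\Sigma\in H_2(X;\Z)$.
\end{Proposition}

\begin{proof}
The existence of $\theta$ for open embeddings shows that the classes $[B_X]$ are compatible with restriction to open subsets. Its existence for relations $U\leftarrow\one$ then shows that $B_X$ is exact on every Lagrangian submanifold of $X$. If $D$ is an open Lagrangian disc in $X'$, the relation $1_X\times D$ shows in the same way that $[B_{X\times X'}]$ restricts to $[B_X]$ on $X\times D$. The same holds with the factors exchanged.

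It follows that the triples $(\omega(\Sigma),c_1(\Sigma),B_X(\Sigma))$, for all connected $X$ and all $\Sigma$, form a subgroup $G$ of $\R\times\Z\times K$; the sum of two triples is realized in a product. The projection of $G$ to $\R\times\Z$ is surjective, since tori give all positive areas with Chern number $0$, while $\C P^1$ and $\C P^2$ give the Chern numbers $2$ and $3$. It is also injective. Indeed, a class with zero area and Chern number is represented by a connected surface. By Lemma~\ref{lemma-filling}, this surface is homotopic in $X\times T^*\R^N$ to one in a Lagrangian submanifold, on which $B$ is exact. So $G$ is the graph of a homomorphism.
\end{proof}

\begin{Proposition}\label{prop-trivial}
A system in which every $B_X$ is exact is trivial.
\end{Proposition}

\begin{proof}
Subtracting a trivial system, we may assume that all the $B_X$ are zero, so that $\theta_f\in H^1(f;K)$. We must find classes $\eta_X\in H^1(X;K)$ with $\theta_f=\eta_X-\eta_Y$. We will use two facts about loops. The embedded loops generate $H_1(X;\Z)$. By the isotropic neighborhood theorem, each of them has a neighborhood symplectomorphic to a neighborhood of a plane circle in $\R^{2n}$; in particular, it lies in a Lagrangian submanifold.

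We first extend $\theta$ to all Lagrangian submanifolds $L\subset X$. Choose an open set $U$ in which $L$ is closed, let $j_U$ be the inclusion of $U$, and put
\[
\Theta_L=\theta_{j_U}|_L+\theta_{L\subset U}\in H^1(L;K).
\]
If $j$ is the inclusion of an open subset $U'$ in $U$, then the compositions $j_Uj=j_{U'}$, $j^tj=1_{U'}$, and $j^tL=L\cap U'$ are congenial. Hence $\Theta_L$ is independent of $U$ and compatible with restriction to open subsets of $L$. Next, let $R\stackrel{h}{\leftarrow}Y$ be elementary and let $L$ be closed in $U\subset Y$. The image $U^+$ of $U$ under $h$ is open, $h$ restricts to an elementary relation $h_U$ to $U^+$ from $U$, and the compositions $hj_U=j_{U^+}h_U$ and $h_UL$ are congenial. This gives
\begin{equation}\label{eq-elementary}
\Theta_{hL}=\theta_h+\Theta_L .
\end{equation}
Applying~\eqref{eq-elementary} twice, we see that, for an open Lagrangian disc $D\subset X'$,
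\begin{equation}\label{eq-stable}
\Theta_{L\times D}=\Theta_L+\kappa|_L,
\end{equation}
where $\kappa\in H^1(X;K)$ does not depend on $L\subset X$.

We claim that $\sum\Theta_{L_i}(\lambda_i)=0$ whenever the $\lambda_i$ are loops in Lagrangian submanifolds $L_i\subset X$ and $\sum[\lambda_i]=0$ in $H_1(X;\Z)$. We may assume that $X$ is connected. Take two copies of a surface bounded by the loops, and join the components by thin tubes. This gives a connected surface of even Maslov index, bounded by two copies of each loop. By the proof of Proposition~\ref{prop-classes}, some connected $X'$ contains a surface without boundary having the opposite area and Maslov index. Replace $X$ by $X\times X'$, the $L_i$ by $L_i\times D$, and the surface by the connected sum of the two. By~\eqref{eq-stable}, the sum in question is unchanged. Now Lemma~\ref{lemma-filling} applies. Using~\eqref{eq-stable} once more, with $D=\R^N$, we find that twice our sum equals $\Theta_{L'}(s'(\partial S))$. This is zero because $s'(S)\subset L'$, and the claim follows.

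By the claim, there is a class $\eta_X\in H^1(X;K)$ with $\Theta_L=\eta_X|_L$ for all $L$. For an elementary relation $R\stackrel{h}{\leftarrow}Y$, the group $H_1(h;\Z)$ is generated by loops whose projections to $Y$ are embedded or constant, and which therefore lie over Lagrangian submanifolds. So~\eqref{eq-elementary} gives
\[
\theta_h=\eta_R-\eta_Y .
\]
The classes $-\theta_{f^t}$ form a system as well. Applying the argument to it, we get classes $\eta'_X$ with $\theta_{h^t}=\eta'_Y-\eta'_R$ for all elementary $h$.

For an open embedding $h$, the composition $h^th$ is congenial and equal to the identity. Hence the differences $\eta_X-\eta'_X$ are compatible with open embeddings. They vanish for $X=\R^{2n}$, so they vanish on every embedded loop, and thus $\eta=\eta'$. The formula $\theta_f=\eta_X-\eta_Y$ now holds for elementary relations and for their transposes. By~\eqref{eq-factor}, it holds for every $f$.
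\end{proof}

\begin{Theorem}\label{thm-classification}
Every quantization is isomorphic to $Q_\chi$ for exactly one homomorphism $\chi\colon\R\times\Z\to K$. In particular, a choice of a star product on each symplectic manifold extends to a quantization if and only if the classes have the form~\eqref{eq-class}. The extension is then unique up to isomorphism, and it admits a symmetric monoidal structure.
\end{Theorem}

\begin{proof}
Proposition~\ref{prop-classes} attaches to the system of $Q$ a unique $\chi$, which depends only on the classes $\cl(Q(X))$. The difference between the systems of $Q$ and $Q_\chi$ has exact two-forms, so it is trivial by Proposition~\ref{prop-trivial}. Now apply Proposition~\ref{prop-systems}. The remaining assertions follow from Theorems~\ref{thm-deligne} and~\ref{thm-existence}.
\end{proof}

\begin{Remark}
If $\chi$ is continuous, then $\chi(a,m)=\alpha a+\alpha'm$ for two series $\alpha,\alpha'\in K$. The polar term of Deligne's class is a multiple of $[\omega]/\nu$, and the class is equivariant under changes of parameter~\cite{GR}. A substitution $\nu\mapsto\nu+O(\nu^2)$ therefore removes $\alpha$, leaving only the multiple of the first Chern class.
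\end{Remark}

\section{Nontransversal compositions}

By construction, a quantization takes $[f_1,\dots,f_n]$ to $Q(f_1)\boxtimes\cdots\boxtimes Q(f_n)$, whether or not the pairs are congenial. We compute two examples. Since $T^*\R^n$ is contractible, we may assume that it carries the Moyal product $A$.

\begin{Example}
Let $L_0\subset T^*\R^n$ be the zero section and $L_S$ the graph of $dS$, where $S$ is any smooth function. As in the proof of Lemma~\ref{lemma-simple}, $Q(L_S)$ has a generator $v$ with $p_iv=(\partial_iS)v$. It is thus $\Ci(\R^n)[[\nu]]$, with $p_i$ acting as $\nu\partial_i+\partial_iS$. The right module $Q(L_0^t)=A/\sum p_i\star A$ is resolved by the Koszul complex of the left multiplications by the $p_i$ on $A$, as one checks modulo $\nu$. Hence
\[
Q([L_0^t,L_S])=\big(\Omega^{n-\bullet}(\R^n)[[\nu]],\ \nu d+dS\wedge\big).
\]
The homology in degree zero consists of the amplitudes in the integral $\int a\,e^{S/\nu}dq$, modulo integration by parts. The holomorphic counterpart of this complex is studied in~\cite{GuS}.
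\end{Example}

\begin{Example}
By~\cite[Section~7]{LW}, a morphism in the Wehrheim--Woodward category of linear canonical relations is a pair $(f,k)$. It is the product of a linear canonical relation $f$ with $k$ copies of $[L_0^t,L_0]$, where $L_0\subset T^*\R$. In terms of operators, the last morphism is the undefined number $\delta(0)$. By the previous example, its quantization is the complex
\[
\Ci(\R)[[\nu]]\xrightarrow{\ \nu\,d/dq\ }\Ci(\R)[[\nu]]
\]
in degrees $1$ and $0$. This is the direct sum of $K$, placed in degree $1$, and a complex on which $\nu$ is homotopic to zero. So the homology of $Q(f,k)$, modulo $\nu$-torsion, is $Q(f)$ placed in degree~$k$. In particular, every quantization is faithful on the linear category. After $\nu$ is inverted, the negative indices of~\cite[Section~10]{LW} are realized by shifts in the opposite direction.
\end{Example}

\section{Compact symplectic manifolds}

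Let $\WW(\CREL)$ be the category obtained by the Wehrheim--Woodward construction when all the symplectic manifolds, including the intermediate ones, are required to be compact. It is again rigid monoidal. We will compare it with $\WW(\SREL)$. Recall from~\cite{LW} that the space of \emph{trajectories} of a path is the fibre product $f_1\times_{X_1}\cdots\times_{X_{n-1}}f_n$. Up to homeomorphism, it is unchanged by congenial compositions.

We first put paths into a uniform shape. For closed Lagrangian submanifolds $g\subset P\times R$ and $L\subset R$, we write $\langle g,L\rangle$ for the morphism $[1_P\times L^t,g]$ to $P$ from $\one$. We say that $g$ is \emph{congenial to $L$} if this pair is congenial, and we call the composition $g_L\subset P$ the \emph{reduction}. If $R=R'\times R''$ and $g$ is congenial to $L''\subset R''$, then
\begin{equation}\label{eq-stages}
\langle g,L'\times L''\rangle=\langle g_{L''},L'\rangle .
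\end{equation}
This holds in $\WW(\SREL)$, and in $\WW(\CREL)$ if all the manifolds are compact.

\begin{Definition}
A \emph{presentation} over a compact symplectic manifold $P$ is a triple $(R,g,L)$ as above for which $\cT=g\cap(P\times L)$ is compact and each component of $R$ contains at most one component of $L$.
\end{Definition}

A path between compact $X$ and $Y$ whose space of trajectories is compact gives a presentation over $X\times\overline Y$, with
\[
R=\prod(\overline X_i\times X_i),\qquad g=\prod f_i,\qquad L=\prod\Delta_{X_i}.
\]
Here $\cT$ is the space of trajectories, and $\langle g,L\rangle$ is the graph of $[f_1,\dots,f_n]$, by the formula in~\cite[Section~4]{LW} for the graph of a composition. Composing a congenial pair in the path changes the presentation as in~\eqref{eq-stages}.

Our plan is to replace $R$ by a torus, in a way which depends only on the germ of the presentation along $\cT$. The main tool is Polterovich's surgery~\cite{Po}. It replaces $\R^n\cup i\R^n\subset\C^n$ by the embedded Lagrangian \emph{handle}
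\[
\{\gamma(t)v\mid t\in\R,\ v\in S^{n-1}\subset\R^n\},
\]
where $\gamma$ is an embedded curve in the closed first quadrant of $\C$ which misses the origin and coincides with the two positive half-axes outside a small disc. Surgery has been used before to make a composition embedded, for instance in~\cite{HH}. We need to perform it on a factor, before composing.

\begin{Lemma}\label{lemma-surgery}
Let $G\subset P\times R$ and $L\subset R$ be closed Lagrangian submanifolds, with $L$ connected and $\dim P>0$. Suppose that $G$ meets $C=P\times L$ in a compact set, and that $G$ is congenial to $L$ over a neighborhood of a compact set $F\subset P$. Then $G$ can be made congenial to $L$ by changing it within a compact set which is disjoint from $F\times R$ and is contained in any given neighborhood of~$C$.
\end{Lemma}

\begin{proof}
After a small Hamiltonian perturbation, supported near $G\cap C$ and away from $F\times R$, we may assume that $G$ is transversal to $C$ and that the Lagrangian immersion $G\cap C\to P$ is an embedding except for finitely many transversal double points, none of them in $F$. Let $z$ be one of these, with preimages $(z,a)$ and $(z,b)$. Choose Darboux coordinates $w\in\C^n$ centered at $z$ in which the two branches are $\R^n$ and $i\R^n$. Choose also Darboux coordinates in $\C^k$, centered at a point $c\in L$, in which $L=e^{-i\pi/4}\R^k$.

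We claim that the germ of $G$ at $(z,a)$ can be carried to the germ of $\R^n\times\R^k$ at $(z,c)$ by a Hamiltonian isotopy whose Hamiltonian vanishes on $C$. Since $L$ is connected, a Hamiltonian on $R$ which vanishes on $L$ moves $a$ to $c$. Now use linear Darboux coordinates $(q,p)$ on $\C^k$ with $L=\{p=0\}$. By transversality, $({\rm Re}\,w,p)$ are coordinates on our germ. So it is the image of $\R^n\times\{q=0\}$ under the time-one flow of a function $S({\rm Re}\,w,p)$ with $dS(0)=0$. Since its reduction is $\R^n$, we may take $S$ to vanish for $p=0$. The germ $\R^n\times\R^k$ has a function $S'$ of the same kind, and the flow of $S'-S$ proves the claim. In the same way, the germ at $(z,b)$ can be carried to $i\R^n\times i\R^k$.

Take a small disc in $G$ around $(z,a)$ which meets $\{z\}\times L$ only at its center. The center stays in $\{z\}\times L$ during the isotopy, so we may cut off the Hamiltonian outside a small neighborhood of its path, missing the boundary of the disc. We apply the resulting isotopy to this disc alone, and we treat $(z,b)$ likewise. Hamiltonians vanishing on $C$ preserve $C$ and its projection to $P$. So we obtain a properly immersed Lagrangian, still transversal to $C$ and with the same reduction, which near $(z,c)$ is $\R^{n+k}\cup i\R^{n+k}$.

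Replace this crossing by a small handle, and write $v=(v',v'')\in\R^n\times\R^k$. On the handle, $C$ is defined by ${\rm Im}(e^{i\pi/4}\gamma(t))\,v''=0$, and the first factor is positive. Hence the handle meets $C$ transversally along $v''=0$, and its reduction is the handle in $\C^n$. When this has been done at every double point, the intersection with $C$ embeds in $P$.

The self-intersections of the new immersion therefore miss $C$. They form a compact subset of the region where the changes were made. We make them transversal double points by a small perturbation and remove them by small handles, all away from $C$.
\end{proof}

Let $\T=(\R/\Z)^N\times(\R/\Z)^N$, with Darboux coordinates $(x,p)$ and $N\ge1$, and put $\T_0=\{p=0\}$ and $\T_1=\{x=0\}$. Fix a function $s\colon\R/\Z\to\R$ with $s(p)=p$ near $0$.

\begin{Definition}
A \emph{probe} for a presentation is a compactly supported map $e\colon P\times R\to\R^N$ such that $e$ modulo $\Z^N$ is injective on $\cT$, and $de$ is injective on $T_zg\cap T_z(P\times L)$ for every $z\in\cT$. We denote by $G_e\subset P\times R\times\T$ the image of $g\times\T_1$ under the time-one flow of $H_e=\sum s(p_i)e_i$.
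\end{Definition}

Probes exist: cut off an embedding of $P\times R$ away from $\cT$, and multiply it by a small constant. If $e$ is a probe, then so is $(e,e')$ for any compactly supported $e'$.

\begin{Lemma}\label{lemma-probe}
$G_e$ is congenial to $\T_0$, with reduction $g$. It meets $P\times L\times\T$ in a compact set and is congenial to $L$ over a neighborhood of $P\times\T_0$. The germ $\Lambda_e$ of the resulting reduction along $P\times\T_0$ depends only on the germs of $g$, $L$, and $e$ along $\cT$.
\end{Lemma}

\begin{proof}
The flow preserves $p$, and on $\{p=0\}$ it takes $(z,x,0)$ to $(z,x+e(z),0)$. So $p$ is a submersion on $G_e$, and its zero set is $\{(z,e(z),0)\mid z\in g\}$. This proves the first assertion.

The intersection with $P\times L\times\T$ lies over $\cT\cup{\rm supp}\,e$, so it is compact. Its part in $\{p=0\}$ consists of the points $(z,e(z),0)$ with $z\in\cT$, and these project injectively to $P\times\T$. At such a point, a vector tangent to $G_e$ and to $0\times TL\times0$ has the form $(v,de(v),0)$, with $v\in T_zg\cap T_z(P\times L)$ and $de(v)=0$. So it is zero. By symplectic duality, the intersection is transversal there, and it immerses in $P\times\T$. By compactness, it embeds properly over a neighborhood of $P\times\T_0$. Over a small enough neighborhood, the points of the intersection, and the flow lines leading to them, stay as close to $\cT$ as we wish. This gives the last assertion.
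\end{proof}

A \emph{completion} of a probe $e$ is a compact Lagrangian submanifold $\Lambda\subset P\times\T$ whose germ along $P\times\T_0$ is $\Lambda_e$.

\begin{Proposition}\label{prop-completion}
Every presentation has a probe with a completion $\Lambda$ for which $\langle g,L\rangle=\langle\Lambda,\T_0\rangle$ in $\WW(\SREL)$, and also in $\WW(\CREL)$ if $R$ is compact.
\end{Proposition}

\begin{proof}
Suppose first that $L$ is connected, and take any probe $e$. Apply Lemma~\ref{lemma-surgery} to $G_e$, with $P\times\T$ in place of $P$ and $F=P\times\T_0$. The result $G$ is still congenial to $\T_0$, with reduction $g$. It is also congenial to $L$, and $\Lambda=G_L$ is a completion of $e$. By~\eqref{eq-stages},
\[
\langle g,L\rangle=\langle G,L\times\T_0\rangle=\langle\Lambda,\T_0\rangle .
\]

In general, $G_e$ meets $P\times L\times\T$ over only finitely many components $R_1,\dots,R_m$ of $R$. We apply the lemma over each of them. To make the $m$ reductions disjoint, we multiply by a further two-torus, taking the product of the part over $R_j$ with the circle $\{x_0=j/m\}$, and that of the rest with $\{x_0=0\}$. The same computation applies. The reduction is now a completion of $(e,e_0)$, where $e_0$ equals $j/m$ near the part of $\cT$ over $R_j$.
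\end{proof}

\begin{Proposition}\label{prop-independent}
For a given presentation, the morphism $\langle\Lambda,\T_0\rangle$ in $\WW(\CREL)$ is the same for all completions $\Lambda$ of all probes.
\end{Proposition}

\begin{proof}
First, let $\Lambda$ and $\Lambda'$ be compact Lagrangian submanifolds which agree in a neighborhood $U$ of $P\times\T_0$. Apply the construction in the previous proof to the presentation $(\T,\Lambda,\T_0)$. Use a probe supported in $U$, with a second torus $\T'$, and make the changes of Lemma~\ref{lemma-surgery} inside $U\times\T'$. The flow of the probe preserves $U\times\T'$, so the same probe and the same changes serve for $\Lambda'$. They produce the same reduction in $P\times\T'$. Hence $\langle\Lambda,\T_0\rangle=\langle\Lambda',\T_0\rangle$ in $\WW(\CREL)$. In particular, two completions of one probe give the same morphism.

Next, let $e_t$ be a smooth family of probes with supports in a fixed compact set, and let $\varphi_t^\tau$ be the flow of $H_{e_t}$. The family $G_{e_t}$ is generated by the Hamiltonian
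\[
\int_0^1(\partial_tH_{e_t})\circ\varphi_t^{-\tau}\,d\tau .
\]
Since the flows preserve $p$, this has the form $\sum s(p_i)k_{i,t}$. Over a neighborhood of $P\times\T_0$, the reductions of the $G_{e_t}$ form a smooth family of Lagrangian submanifolds. The symplectic form on $P\times L\times\T$ is pulled back from $P\times\T$, so the velocity of this family is the differential of the same function, now regarded as a function on the reduction. Extend the $k_{i,t}$ from the reductions, near $P\times\T_0$, to all of $P\times\T$. The flow of $\sum s(p_i)k_{i,t}$ then gives a symplectomorphism $\psi$ of $P\times\T$ carrying $\Lambda_{e_0}$ to $\Lambda_{e_1}$. Its Hamiltonian vanishes on $P\times\T_0$, so $(1_P\times\T_0^t)\psi=1_P\times\T_0^t$. Therefore, if $\Lambda$ completes $e_0$, then $\psi\Lambda$ completes $e_1$ and gives the same morphism.

Finally, let $e$ and $e'$ be any two probes, with completions $\Lambda$ and $\Lambda'$. Then $\Lambda\times\T'_1$ completes $(e,0)$ and $\Lambda'\times\T_1$ completes $(0,e')$. By~\eqref{eq-stages}, they give the same morphisms as $\Lambda$ and $\Lambda'$. The families of probes $(e,te')$ and $(te,e')$ join $(e,0)$ to $(0,e')$, so these morphisms are equal.
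\end{proof}

\begin{Theorem}\label{thm-compact}
The natural functor from $\WW(\CREL)$ to $\WW(\SREL)$ is faithful. Its image consists of those morphisms between compact manifolds whose space of trajectories is compact.
\end{Theorem}

\begin{proof}
For a presentation, let $\Phi(g,L)$ be the morphism in $\WW(\CREL)$ given by Propositions~\ref{prop-completion} and~\ref{prop-independent}. We claim that $\Phi(g,L'\times L'')=\Phi(g_{L''},L')$ in the situation of~\eqref{eq-stages}. Congeniality identifies the sets $\cT$ of the two presentations, as well as the intersections of tangent spaces which occur in the definition of a probe. Let $e'$ be a probe for the second presentation which has a completion. Multiply it by a cutoff function on $R''$ equal to $1$ near the projection of $\cT$. This gives a probe $e$ for the first presentation. Near $\cT$, the flow of $H_e$ is the product of the flow of $H_{e'}$ with the identity of $R''$, so it commutes with reduction by $L''$. Hence $\Lambda_e=\Lambda_{e'}$, which proves the claim.

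If two paths through compact manifolds are equivalent in $\WW(\SREL)$, they are joined by a chain of congenial compositions and their inverses. Every path in the chain has a compact space of trajectories, so $\Phi$ is defined and constant along it. At the two ends, $\Phi$ is the graph of the given morphism in $\WW(\CREL)$, by Proposition~\ref{prop-completion}. This proves faithfulness. The same proposition shows that every morphism with a compact space of trajectories is in the image, and the converse is clear.
\end{proof}

\begin{Corollary}\label{cor-local}
Let $(f_1,\dots,f_n)$ and $(f_1',\dots,f_n')$ be paths to $X$ from $Y$, through manifolds $X_i$ and $X_i'$, all of them compact. Suppose that there are symplectomorphisms from open subsets of the $X_i$ onto open subsets of the $X_i'$ which carry the trajectories of the first path onto those of the second, and the germs of the $f_i$ along them to the germs of the $f_i'$. Then the two paths are equal in $\WW(\CREL)$. In particular, if $L_1$ and $L_2$ are transversal, then $[L_1^t,L_2]$ depends only on the number of points in $L_1\cap L_2$.
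\end{Corollary}

\begin{proof}
By Lemma~\ref{lemma-probe}, corresponding probes for the two presentations have the same completions, so the two values of $\Phi$ agree. For the last assertion, we first make the dimensions equal by multiplying with a pair $(\T_0,\T_1)$, which represents the identity of $\one$. Transversal pairs of the same dimension are locally symplectomorphic.
\end{proof}

\begin{Example}
On a surface of genus two, a nonseparating circle and a small Hamiltonian translate meeting it in two points have Floer homology of rank two. Two disjoint, nonisotopic, nonseparating circles have Floer homology zero, and this remains so when one of them is moved by a Hamiltonian isotopy so as to meet the other in two points. The two pairs define the same morphism in $\WW(\CREL)$. So the Floer homology of $(L_1,L_2)$ cannot be recovered from the value of any functor on $[L_1^t,L_2]$.
\end{Example}

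\section{Further questions}

We close with some questions which our results leave open.

\begin{itemize}\itemsep=0pt
\item A simple bimodule with a gauge has no automorphisms, and gauges can be composed. This suggests that $Q_\chi$ comes from a functor between higher categories. Is the classification of such functors still given by $\chi$ alone?

\item Our classification uses real coefficients. With complex ones, it would be natural to allow line bundles on the canonical relations and algebroids on the objects. Are the quantizations then given by the characters of area and Maslov index with values in $\C[[\nu]]^\times$?

\item By Theorem~\ref{thm-compact}, $\WW(\CREL)$ is a subcategory of $\WW(\SREL)$. Does every quantization defined only on this subcategory extend to the whole category?

\item The handles in Lemma~\ref{lemma-surgery} need not respect orientations, and they create discs of small area. Under the monotonicity assumptions of~\cite{WW}, Floer homology is an invariant of compositions. Where between these two settings does Corollary~\ref{cor-local} cease to hold? The case of prequantized manifolds and Bohr--Sommerfeld relations seems the most relevant one for quantization.
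\end{itemize}

\end{document}
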